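\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{a4wide}

\title{An elementary proof of the cone conjecture for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\Q{\text{\bf Q}}
\def\R{\text{\bf R}}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\newcommand{\Nef}[1]{\overline{A(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\maketitle

The aim of this paper is to give a short proof of the
Morrison--Kawamata cone conjecture for abelian varieties which does
not use the theory of arithmetic groups. Its main tools are the
positivity of the Rosati involution and Minkowski's convex body
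theorem.

The idea is to fix an ample class $H$ and to fit under a given ample
class $D$ as many pullbacks of $H$ as possible. That is, we choose
nonzero endomorphisms $f_i$ and positive numbers $t_i$ so that
$D-\sum t_if_i^*H$ is nef and $\sum t_i$ is maximal. Minkowski's
theorem shows that nothing is left over, and that $\sum f_i^*H$ has
bounded determinant. The bound leaves only finitely many choices for
the $f_i$, up to an automorphism.

The result, first proved by Prendergast-Smith \cite{PS}, is as follows.

\begin{theorem} \label{theorem-main}
For every abelian variety $X$ over an algebraically closed field, the
group $\Aut(X)$ acts on the effective nef cone $\Nef{X}^e$ with a
rational polyhedral fundamental domain.
\end{theorem}
Kawamata \cite{Kawamata} had earlier treated abelian surfaces and
powers of an elliptic curve without complex multiplication. The proof
in \cite{PS}, suggested by Totaro, uses Albert's classification and the
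results of Koecher and Vinberg to recognise the action as that of an
arithmetic group on a homogeneous self-dual cone. It then applies a
theorem of Ash \cite[Chapter II]{AMRT}, which rests on the theory of
Siegel sets, and a theorem of Looijenga \cite{Looijenga}. The later
accounts known to us \cite{LOP,MQ} take the same route. None of these
results is assumed here, and we do not decompose $X$ into simple
factors.

The closest relative of our argument is Voronoi's theory of perfect
forms \cite{Voronoi}, generalised by Koecher \cite{Koecher}: the
maximum problem above is dual, in the sense of linear programming, to
the minimum problem which defines Voronoi's cones. Braun, Coulangeon,
Nebe and Sch\"onnenbeck \cite[Section 2]{BCNS} give a version of that
theory for unit groups of orders, taking the covering by cones from
\cite{Opgenorth} and its finiteness from the compactness theorem of
\cite{Ash}. Our contribution is the direct argument of Section
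\ref{sect-ample}, which proves covering and finiteness together. The
passage from a covering to a fundamental domain is a short version of
Looijenga's argument. Geometry of numbers in the endomorphism lattice is
familiar from work on polarisation and isogeny estimates \cite{GR,MW}.

\section{The cone conjecture} \label{sect-conj}

The ground field is algebraically closed, of any characteristic, and
$X$ is an abelian variety, which we may assume has positive
dimension. We write $N^1(X)$ for the real vector space of divisor
classes modulo numerical equivalence. The nef cone $\Nef{X}$ is a
closed convex cone containing no line, and its interior is the ample
cone $A(X)$. We write $D_1 \leq D_2$ if $D_2-D_1$ is nef. The effective
divisors span a convex cone $\Eff(X)$, and $\Nef{X}^e = \Nef{X} \cap
\Eff(X)$.

A cone is {\it rational polyhedral} if it is spanned by finitely many
rational vectors. Such a cone $\Pi$ is a {\it fundamental domain} for a
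group $\Gamma$ of linear transformations acting on a cone $C$ if

\quad (a) $\Gamma \cdot \Pi = C$, and

\quad (b) $\Int \Pi \cap \gamma(\Int \Pi) = \emptyset$ for all $\gamma
\neq 1$ in $\Gamma$.

\noindent In Theorem \ref{theorem-main}, $\Gamma$ is the image of
$\Aut(X)$ in $GL(N^1(X))$. Translations act trivially on $N^1(X)$, so
we may take $\Aut(X)$ to be the group of units of the ring $\End(X)$.

An effective divisor can be translated so as not to contain a given
curve, and is therefore nef. Hence $\Nef{X}^e=\Eff(X)$. The conjecture
of Morrison and Kawamata \cite{Morrison,Kawamata} has a second part,
about pseudo-automorphisms acting on the effective movable cone. For
abelian varieties it says the same as Theorem \ref{theorem-main},
because that cone is again $\Eff(X)$ and every rational self-map of $X$
is a morphism.

{\bf Example.} Let $X$ be the square of an elliptic curve with
endomorphism ring $\Z$. Then $N^1(X)$ is the space of binary forms
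$D=ax^2+2bxy+cy^2$, the nef classes are the positive-semidefinite
forms, and $\Aut(X)=GL(2,\Z)$. Take $H=x^2+y^2$. Every ample class is
equivalent to one with $0 \leq 2b \leq a \leq c$, and then
\begin{align*}
D=(a-b)\,x^2+(c-b)\,y^2+b\,(x+y)^2
\end{align*}
is a combination of three fixed pullbacks of $H$. The coefficients add
up to $a-b+c$. This is the largest possible sum, since the linear
function $a-b+c$ is nonnegative on nef classes and at least 1 on each
nonzero $f^*H$. In general we have no reduction theory to start from,
so we begin with the maximum instead.

\section{Lattices and convex cones} \label{sect-cones}

In this section we collect the convex geometry we need. We take four
classical facts for granted.
\begin{itemize}
\item (Minkowski) If $L$ is a lattice in Euclidean $n$-space, a convex
  body symmetric about $0$ with volume greater than $2^n \covol L$
  contains a nonzero point of $L$.
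\item (Carath\'eodory) A convex combination of points of $\R^\rho$ is a
  convex combination of at most $\rho+1$ of them.
\item (Dickson) A subset of $\Z_{\geq 0}^r$ has finitely many minimal
  elements for the coordinatewise order, and each of its elements is
  greater than or equal to one of these.
\item The intersection of a rational polyhedral cone with a closed
  rational half-space through the origin is rational polyhedral.
\end{itemize}
The next lemma is also standard. The covolume of a discrete subgroup is
measured in its real span.

\begin{lemma} \label{lemma-sublattices}
A lattice $L$ in a Euclidean space has only finitely many subgroups of
given rank $n$ and bounded covolume.
\end{lemma}
{\bf Proof:} The exterior product of a basis of such a subgroup $M$ is
a nonzero vector of length $\covol M$ in the lattice $\bigwedge^n L$,
so there are finitely many possibilities for it. This vector determines
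the real span $W$ of $M$ and the index $d=\covol M/\covol(L \cap W)$ of
$M$ in $L \cap W$. Only finitely many groups lie between $d(L \cap W)$
and $L \cap W$. QED Lemma \ref{lemma-sublattices}

\medskip
Now we explain how to turn a covering into a fundamental domain. The
construction, and the use of minimal elements in the proof, are due to
Looijenga \cite[Lemma 3.7, Application 4.14]{Looijenga}.

\begin{proposition} \label{prop-dirichlet}
Let $L$ be a lattice in a real vector space, $K$ a closed convex cone
with nonempty interior, and $\Gamma \subset GL(L)$ a group preserving
$K$. Let $K_+$ be the convex cone spanned by $K \cap L$. Suppose given
\begin{enumerate}
\item a linear form $\xi$, integral on $L$ and nonnegative on $K$, with
  $\xi \circ \gamma \neq \xi$ for all $\gamma \neq 1$ in $\Gamma$;
\item a rational polyhedral cone $P \subset K$ with $\Int K \subset
  \Gamma \cdot P$.
\end{enumerate}
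Then
\begin{align*}
\Pi = \{ x \in K \mid \xi(x) \leq \xi(\gamma x) \text{ for all } \gamma
\in \Gamma \}
\end{align*}
is a rational polyhedral fundamental domain for $\Gamma$ on $K_+$, and
it is spanned by vectors of $\Gamma \cdot P$.
\end{proposition}
{\bf Proof:} First we note that
\begin{align} \label{eq-unique}
x \in \Int \Pi \text{ and } \gamma x \in \Pi \quad \Longrightarrow
\quad \gamma=1.
\end{align}
Indeed, the linear form $\xi \circ \gamma - \xi$ is then nonnegative on
$\Pi$ and vanishes at the interior point $x$, so it is zero. This gives
condition (b).

Let $Q$ be any cone spanned by vectors $v_1,\ldots,v_r \in K \cap
L$. Apply Dickson's lemma to the tuples $(\xi(\gamma v_1),\ldots,
\xi(\gamma v_r))$ with $\gamma \in \Gamma$. We get a finite set $T
\subset \Gamma$ such that for each $\gamma \in \Gamma$ some $\tau \in
T$ satisfies $\xi \circ \tau \leq \xi \circ \gamma$ on $Q$. So $Q$ is
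the union of the rational polyhedral cones
\begin{align*}
Q_\tau = \{ x \in Q \mid \xi(\tau x) \leq \xi(\gamma x) \text{ for all }
\gamma \in T \} \qquad (\tau \in T),
\end{align*}
and $\tau Q_\tau \subset \Pi$. Every point of $K_+$ lies in some such
$Q$, so $K_+ \subset \Gamma \cdot \Pi$.

Now take $Q=P$. The cones $\tau P_\tau$ together span a rational
polyhedral cone $\Pi_0 \subset \Pi$ whose translates cover $\Int K$. An
interior point of $\Pi$ thus has a translate in $\Pi_0$, and by
(\ref{eq-unique}) it lies in $\Pi_0$ itself. The convex set $\Pi$ has
nonempty interior, since countably many translates of it cover $\Int
K$. Its interior is therefore dense in it, and $\Pi=\Pi_0$. In
particular $\Pi \subset K_+$, which completes condition (a). QED
Proposition \ref{prop-dirichlet}

\section{The endomorphism algebra of an abelian variety} \label{sect-endo}

In this section we regard divisor classes as elements of the algebra
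$\End_\R(X)=\End(X) \otimes \R$, and find the linear form needed in
Proposition \ref{prop-dirichlet}.

Fix an ample divisor $H$. A divisor $D$ gives a homomorphism $\phi_D: X
\rightarrow \widehat{X}$, sending $p$ to the class of $T_p^*D-D$. The
{\it Rosati involution} of $\End(X) \otimes \Q$ is $x' =
\phi_H^{-1}\widehat{x}\phi_H$; it is linear and satisfies $x''=x$ and
$(xy)'=y'x'$. Let $\Tr: \End(X) \otimes \Q \rightarrow \Q$ be the trace
on a Tate module. We use the following textbook facts \cite[\S 19,
  Theorems 3 and 4; \S 20; \S 21, Theorem 1 and Application
  III]{Mumford}.

\begin{proposition} \label{prop-rosati}
\begin{enumerate}
\item $\End(X)$ is a free abelian group of finite rank.
\item $\Tr(xy)=\Tr(yx)$, $\Tr(x')=\Tr(x)$, and $\Tr(x'x)>0$ for $x \neq
  0$.
\item The map $D \mapsto \phi_H^{-1}\phi_D$ identifies the rational
  classes in $N^1(X)$ with the elements of $\End(X) \otimes \Q$ fixed
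  by the involution. Under this identification $H=1$, and $f^*D=f'Df$
  for all $f \in \End(X)$.
\end{enumerate}
\end{proposition}
So $\End_\R(X)$ is a Euclidean space with inner product $\langle x,y
\rangle = \Tr(x'y)$, in which $\End(X)$ is a lattice and $N^1(X)$ is
the subspace $\{x \mid x'=x\}$. For $D \in N^1(X)$, left multiplication
by $D$ is a self-adjoint operator $\ell_D$ on $\End_\R(X)$. We write
$\det D$ for its determinant. Right multiplication by $D$ has the same
determinant, because the involution conjugates it to $\ell_D$.

\begin{lemma} \label{lemma-positive}
Let $D$ be a nef class. Then:
\begin{enumerate}
\item $x'Dx$ is nef for all $x \in \End_\R(X)$;
\item $D=\sigma^2$ for some $\sigma \in N^1(X)$, and $\ell_D$ is
  positive-semidefinite, and positive-definite if $D$ is ample;
\item $\langle D,E \rangle \geq 0$ for every nef class $E$.
\end{enumerate}
\end{lemma}
{\bf Proof:} Part 1 holds for $x \in \End(X)$ because pullbacks of nef
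classes are nef, and follows in general by scaling and continuity.

The spectral theorem for $\ell_D$ gives $D=\sum \lambda_je_j$, where
the $\lambda_j$ are the eigenvalues and the $e_j$ are nonzero
orthogonal idempotents. The $e_j$ are real polynomials in $D$, so
$e_j'=e_j$. By part 1, both $e_j=e_j'He_j$ and $\lambda_je_j=e_j'De_j$
are nef. The nef cone contains no line, so $\lambda_j \geq 0$, and we
can take $\sigma=\sum \sqrt{\lambda_j}\,e_j$. If $D$ is ample, the same
argument for $D-\epsilon H$ gives $\lambda_j>0$. This proves part 2.

Finally, if $E=\alpha^2$ with $\alpha'=\alpha$, then $\langle D,E
\rangle = \Tr(\sigma\alpha\alpha\sigma)=|\alpha\sigma|^2$. QED Lemma
\ref{lemma-positive}

\begin{lemma} \label{lemma-form}
There is a linear form $\xi$ on $N^1(X)$, integral on classes of
divisors and nonnegative on nef classes, such that $\xi \circ u^* \neq
\xi$ whenever $u \in \Aut(X)$ and $u^* \neq 1$.
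\end{lemma}
{\bf Proof:} For $h \in N^1(X)$ put $\xi_h=\langle h, \cdot
\rangle$. Choose a closed ball $B \subset A(X)$ and $\epsilon>0$ with
$h \geq \epsilon H$ for all $h \in B$. If $\xi_h \circ u^*=\xi_h$ for
some $h \in B$, then
\begin{align*}
\epsilon |u|^2 = \langle \epsilon H, u^*H \rangle \leq \langle h,u^*H
\rangle = \langle h,H \rangle.
\end{align*}
The right-hand side is bounded on $B$, so only finitely many $u$
occur. For each of these with $u^* \neq 1$, the condition $\xi_h \circ
u^*=\xi_h$ confines $h$ to a proper subspace. Choose a rational $h \in
B$ outside these subspaces, and clear denominators in $\xi_h$. QED
Lemma \ref{lemma-form}

\section{The ample cone of an abelian variety} \label{sect-ample}

It remains to find a rational polyhedral cone whose translates cover
the ample cone. Put $m=\dim N^1(X)+1$. We need one lemma about classes
of large determinant, and one about classes of small determinant.

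\begin{lemma} \label{lemma-large}
There is a constant $c$ such that every ample class $S$ with $\det S>c$
satisfies $S \geq (m+1)f^*H$ for some nonzero $f \in \End(X)$.
\end{lemma}
{\bf Proof:} Since $H$ is ample, there is a ball $U$ about $0$ in
$\End_\R(X)$ such that $H-(m+1)x'x$ is nef for all $x \in U$. Write
$S=\sigma^2$ with $\sigma'=\sigma$. The ellipsoid $U\sigma$ has volume
$(\det S)^{1/2}\vol U$. By Minkowski's theorem, once $\det S$ is large
enough it contains a nonzero endomorphism $f=x\sigma$. Then
\begin{align*}
S-(m+1)f^*H = \sigma'\bigl(H-(m+1)x'x\bigr)\sigma,
\end{align*}
which is nef by Lemma \ref{lemma-positive}. QED Lemma \ref{lemma-large}

\begin{lemma} \label{lemma-small}
The tuples $F=(f_1,\ldots,f_m) \in \End(X)^m$ for which $S=\sum f_i^*H$
is ample with $\det S \leq c$ form finitely many orbits under the
action $F \mapsto Fu=(f_1u,\ldots,f_mu)$ of $\Aut(X)$.
\end{lemma}
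{\bf Proof:} The linear map $x \mapsto Fx$ from $\End_\R(X)$ to
$\End_\R(X)^m$ satisfies
\begin{align*}
|Fx|^2=\sum \Tr(x'f_i'f_ix)=\langle x,Sx \rangle.
\end{align*}
It is therefore injective, and multiplies volumes by $(\det
S)^{1/2}$. So $F \End(X)$ is a subgroup of $\End(X)^m$ of fixed rank
and bounded covolume, and Lemma \ref{lemma-sublattices} leaves finitely
many possibilities for it. If two of our tuples $F$ and $G$ give the
same subgroup, then $F=Gu$ and $G=Fv$ for some $u,v \in \End(X)$.
Injectivity gives $uv=vu=1$, so $F$ and $G$ lie in the same orbit. QED
Lemma \ref{lemma-small}

\medskip
Fix $c$ as in Lemma \ref{lemma-large}, and choose one tuple from each
orbit in Lemma \ref{lemma-small}. Let $P$ be the rational polyhedral
cone spanned by the classes $g^*H$, where $g$ runs over the entries of
the chosen tuples. These classes are semi-ample, so $P \subset
\Eff(X)$.

\begin{theorem} \label{theorem-cover}
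Every ample class $D$ lies in $u^*P$ for some $u \in \Aut(X)$.
\end{theorem}
{\bf Proof:} By a {\it packing} we mean a finite family of nonzero
endomorphisms $f_i$ and real numbers $t_i \geq 0$ such that
\begin{align*}
\sum t_i f_i^*H \leq D.
\end{align*}
Its {\it weight} is $\sum t_i$. Pairing with $H$ gives $\sum t_i|f_i|^2
\leq \langle H,D \rangle$. Nonzero lattice vectors have length bounded
away from zero, so the weights have a finite supremum $w$.

This supremum is attained. Indeed, by Carath\'eodory's theorem there is
a sequence of packings, each with $m$ terms, whose weights tend to
$w$. Passing to a subsequence, we can assume for each $i$ that $t_i$
converges, and that either $f_i$ is constant or $|f_i| \rightarrow
\infty$. In the second case $t_i \rightarrow 0$. Discard all terms with
$t_i \rightarrow 0$ and pass to the limit. Since the nef cone is
closed, we obtain
\begin{align*}
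D=\sum_{i=1}^k t_if_i^*H+E, \qquad k \leq m, \quad t_i>0, \quad
\sum_{i=1}^k t_i=w, \quad E \text{ nef}.
\end{align*}

For $\lambda>0$ put $S_\lambda=\sum_{i=1}^k f_i^*H+\lambda E$. This
class is ample, since $S_\lambda \geq \eta D$ for small $\eta>0$. We
claim that
\begin{align} \label{eq-bound}
\det S_\lambda \leq c \quad \text{for all } \lambda>0.
\end{align}
If not, Lemma \ref{lemma-large} gives a nonzero $f$ with $(m+1)f^*H
\leq S_\lambda$. For $0<\epsilon \leq \min(t_1,\ldots,t_k,1/\lambda)$
we then have
\begin{align*}
\sum_{i=1}^k (t_i-\epsilon)f_i^*H+\epsilon(m+1)f^*H \ \leq \
\sum_{i=1}^k t_if_i^*H+\epsilon\lambda E \ \leq \ D.
\end{align*}
The left-hand side is a packing of weight $w+\epsilon(m+1-k)>w$. This
contradiction proves (\ref{eq-bound}).

Now $\ell_{S_1}$ is positive-definite and $\ell_E$ is
positive-semidefinite. Diagonalising the two quadratic forms
simultaneously gives $\det S_{1+\lambda}=\det S_1 \cdot \prod_j
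(1+\lambda\mu_j)$, where the $\mu_j \geq 0$ are all zero only if
$E=0$. Letting $\lambda \rightarrow \infty$, we see from
(\ref{eq-bound}) that $E=0$.

Thus $D=\sum t_if_i^*H$, and $\sum f_i^*H=S_1$ is ample with
determinant at most $c$. Extend $(f_1,\ldots,f_k)$ by zeros to an
$m$-tuple. It has the form $(g_1u,\ldots,g_mu)$ for one of the chosen
tuples $(g_1,\ldots,g_m)$ and some $u \in \Aut(X)$. Hence
$D=u^*\bigl(\sum t_ig_i^*H\bigr)$ lies in $u^*P$. QED Theorem
\ref{theorem-cover}

\medskip
To deduce Theorem \ref{theorem-main}, apply Proposition
\ref{prop-dirichlet} with $L$ the lattice of divisor classes,
$K=\Nef{X}$, and $\Gamma$ the image of $\Aut(X)$. Lemma
\ref{lemma-form} and Theorem \ref{theorem-cover} supply its two
hypotheses. We get a rational polyhedral fundamental domain $\Pi$ for
$\Gamma$ on $K_+$, spanned by vectors of $\Gamma \cdot P$. These
vectors lie in $\Eff(X)$, so $K_+=\Gamma \cdot \Pi \subset \Eff(X)$.
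Conversely $\Eff(X) \subset K_+$, because effective divisors are
nef. Therefore $K_+=\Eff(X)=\Nef{X}^e$. QED Theorem \ref{theorem-main}

\end{document}
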